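\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\DM}{\mathbf{DM}^{\mathit{eff}}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\GL}{GL}

\title[Direct summands of motives of smooth varieties]{Algebraic stacks and direct summands of motives of smooth varieties}
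\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a perfect field and with arbitrary coefficients, we determine the smooth algebraic stacks with affine stabilizers whose motive is a direct summand of the motive of a smooth variety. In characteristic $0$ and with rational coefficients, we determine all such summands: they are the geometric motives which are connective and have weights $\le 0$. We also construct a smooth proper Deligne-Mumford surface whose rational motive is not the motive of any smooth variety.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Behrend and Manin \cite{BM} attached motives to smooth proper Deligne-Mumford stacks, and To\"en \cite{To} proved that rationally these are ordinary Chow motives. Choudhury \cite{Ch} defined a Voevodsky motive $M(F)$ for any stack $F$. His main result \cite[Theorem 4.6]{Ch} concerns a smooth separated Deligne-Mumford stack in characteristic $0$. It says that $M(F)\in\DM(k,\Q)$ is a direct summand of the motive of a smooth quasi-projective variety, which can be taken projective if $F$ is proper. An integral version of $M(F)$ was later studied in \cite{CDH,DH}, and compared with the coarse moduli space in \cite{DS}.

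We determine how far this result extends, first among stacks and then among all motives.

Let $k$ be a perfect field, $\Lambda$ a nonzero commutative ring, and $F$ a smooth algebraic stack of finite type with affine stabilizers, not necessarily separated. Theorem \ref{criterion} states that \emph{$M(F)\in\DM(k,\Lambda)$ is a direct summand of the motive of a smooth affine variety if and only if no geometric stabilizer of $F$ contains $\Gm$, or $\mu_\ell$ for a prime $\ell\notin\Lambda^\times$.} For $\Lambda=\Q$ this covers all smooth Deligne-Mumford stacks of finite type, including the wild and the non-separated ones. If moreover $F$ is proper and the exponential characteristic of $k$ is invertible in $\Lambda$, a smooth projective variety can be used instead (Theorem \ref{proper}).

With the field and the coefficients of \cite{Ch}, no stack is needed at all. Theorem \ref{main} states that, \emph{in characteristic $0$, an object of $\DM(k,\Q)$ is a direct summand of the motive of a smooth affine variety if and only if it is geometric, connective, and has weights $\le0$.} The main point is that these summands are closed under extensions (Theorem \ref{extensions}). The closest earlier results known to us are the smooth models of motivic spheres and suspensions in \cite{ADF,ADO}, and the description of connective geometric motives as iterated extensions of twisted and shifted Chow motives by Bondarko and Sosnilo \cite{BS}.

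One may hope to replace ``direct summand of'' by ``isomorphic to'' in Choudhury's theorem. This fails already for a proper surface (Theorem \ref{example}). We do not know whether it fails over an algebraically closed field, nor whether Theorem \ref{main} holds in positive characteristic.

In section \ref{setting} we write a smooth stack, up to $\A^1$-homotopy, as a colimit of smooth affine varieties. For quotient stacks such models go back to Totaro and Morel--Voevodsky \cite{MV}. The use of lifting along closed immersions to obtain $\A^1$-equivalences is taken from \cite{HJNTY}.

Section \ref{stacks} contains the two theorems on stacks.

In section \ref{tools} we develop three geometric constructions. They use Ferrand's pinching, a nilpotence argument in the style of Voevodsky \cite{Vo1} and Voisin \cite{Voi}, the logarithm for the Pontryagin product as in \cite{Ku}, and the dilation trick from Quillen's patching theorem \cite{Qu}.

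In section \ref{summands} we combine them to characterize the summands of motives of smooth varieties.

Section \ref{counter} gives the counterexample.

\section{The general setting}\label{setting}

\subsection{Motivic categories}
The base field $k$ is perfect. A \emph{variety} is a reduced separated $k$-scheme of finite type, possibly disconnected. A \emph{stack} is a quasi-separated algebraic stack of finite type over $k$ with affine stabilizers.

We regard Voevodsky's category $\DM(k,\Lambda)$, for the Nisnevich topology, as a stable $\infty$-category. Its compact objects are the geometric motives. As in \cite{CDH}, $M(F)$ is the motive of the nerve of $F$, viewed as a simplicial presheaf on $Sm/k$. For $\Lambda=\Q$ this is the motive of \cite{Ch}. Given $Y\to X$, we put $M(X,Y)=\cone(M(Y)\to M(X))$. We write $H^{a,b}(F)=\Hom(M(F),\Lambda(b)[a])$.

We use freely the results of \cite{Vo2,MVW} and the cancellation theorem. In particular, for a smooth variety $X$ we have $H^{a,b}(X)=0$ if $a>2b$ or $a>b+\dim X$. By the Jouanolou--Thomason lemma, a variety which is smooth or quasi-projective carries a torsor under a vector bundle with affine total space. So every smooth variety has the motive of a smooth affine one.

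Let $\pi:Y'\to Y$ be a surjective projective morphism of connected smooth varieties, generically finite of degree $d$. Its Gysin morphism $\pi^*:M(Y)\to M(Y')$ commutes with restriction to open subsets of $Y$, and the projection formula \cite[\S2]{De} gives
\begin{equation}\label{gysin}
\pi_*\pi^*=d.
\end{equation}

\subsection{Affine models of a smooth stack}
We need two facts about a stack $F$.
\begin{enumerate}
\item[(A)] If $A$ is excellent and $I$-adically complete, then $F(A)\simeq\varprojlim F(A/I^n)$ \cite[Corollary 1.5]{HR2}.
\item[(B)] If $A\to C\leftarrow B$ are homomorphisms of $k$-algebras and one of them is surjective, then $F(A\times_CB)\simeq F(A)\times_{F(C)}F(B)$ \cite[Theorem 1.8]{AHHR}.
\end{enumerate}

\begin{lemma}\label{thicken}
Let $F$ be a smooth stack and $T$ an affine scheme of finite type. Every $\xi:T\to F$ factors through a smooth morphism $X\to F$ with $X$ affine.
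\end{lemma}

\begin{proof}
Embed $T$ in $\A^n$ and let $A$ be the completion of $\cO(\A^n)$ along $T$; it is excellent. As $F$ is smooth, $\xi$ extends compatibly to all infinitesimal neighbourhoods of $T$, hence to $\Spec A$ by (A). By Popescu's theorem, $A$ is a filtered colimit of smooth $\cO(\A^n)$-algebras. Thus $\xi$ factors through a closed immersion of $T$ into a smooth affine variety $X$.

It remains to make $X\to F$ smooth. The tangent complex of $F$ is perfect of amplitude $[-1,0]$. Hence the first order deformations of $\xi$ form a finite $\cO(T)$-module whose formation commutes with base change. Generators of this module define an extension of $\xi$ to $T'=T\times\Spec k[\epsilon_1,\dots,\epsilon_r]/(\epsilon_1,\dots,\epsilon_r)^2$. Apply the first paragraph to $T'$. The resulting $X\to F$ is surjective on tangent spaces along $T$, so it is smooth on a principal open neighbourhood of $T$.
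\end{proof}

\begin{proposition}\label{model}
Let $F$ be a smooth stack. There is a sequence $X_1\to X_2\to\cdots$ of affine schemes smooth over $F$ such that $\varinjlim X_n\times_FF'\to F'$ is an $\A^1$-weak equivalence for every smooth stack $F'$ with a morphism to $F$.
\end{proposition}

\begin{proof}
We construct a sequence with the following property.
\begin{enumerate}
\item[$(*)$] If $T_0\subset T$ is a closed immersion of affine schemes of finite type over $F$, every $F$-morphism $T_0\to X_n$ extends to an $F$-morphism $T\to X_{n'}$ for some $n'\ge n$.
\end{enumerate}
One such problem is solved as follows. By (B) the affine scheme $X_n\sqcup_{T_0}T$ maps to $F$. This map factors through an affine scheme of finite type, and Lemma \ref{thicken} provides $X_{n+1}$. If $k$ is countable, each $X_n$ poses countably many problems, and a diagonal enumeration solves them all. In general, descend $F$ to a countable perfect subfield $k_0$, construct the sequence there, and extend scalars. Each problem over $k$ descends to a finitely generated $k_0$-algebra, so $(*)$ still holds.

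For $T$ smooth and affine and $\xi\in F(T)$, consider the simplicial set
$$K_\xi=\varinjlim_n\Hom_F(T\times\Delta^\bullet,X_n).$$
By (B), compatible $F$-morphisms on the faces of $T\times\Delta^q$ glue on their union. So $(*)$ shows that $K_\xi$ is a contractible Kan complex.

Let $\mathcal X_q(T)$ be the groupoid of pairs consisting of an object of $F'(T)$, with image $\xi$ in $F(T)$, and a $q$-simplex of $K_\xi$. Then $\mathcal X_0=\varinjlim X_n\times_FF'$. Contracting $\Delta^q$ to a vertex shows that $\mathcal X_0\to\mathcal X_q$ is an $\A^1$-homotopy equivalence. Hence $\mathcal X_0\to|\mathcal X_\bullet|$ is an $\A^1$-weak equivalence. The homotopy fibres of $|\mathcal X_\bullet(T)|\to F'(T)$ are the $K_\xi$, so $|\mathcal X_\bullet|\to F'$ is a local weak equivalence.
\end{proof}

The following formulas are treated in \cite{Ch,CDH,DH}. We include a proof in our generality.

\begin{corollary}\label{formulas}
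Motives of smooth stacks satisfy homotopy invariance for torsors under vector bundles, and the projective bundle formula. If $Z\subset F$ is a smooth closed substack of codimension $c$, then $M(F,F\setminus Z)\cong M(Z)(c)[2c]$.
\end{corollary}

\begin{proof}
The first two statements follow by passing to the colimit from the same statements over the $X_n$. For the third, let $D$ be the deformation to the normal bundle $N$ of $Z$. Its formation commutes with the smooth base changes $X_n\to F$. Therefore
$$M(F,F\setminus Z)\to M(D,D\setminus(Z\times\A^1))\leftarrow M(N,N\setminus Z)$$
are colimits of the purity isomorphisms of \cite{MV}. The last motive is $M(\PP(N\oplus\cO),\PP(N))\cong M(Z)(c)[2c]$.
\end{proof}

\section{Motives of algebraic stacks}\label{stacks}

Here we decide when $M(F)$ is a summand of the motive of a smooth variety. The ring $\Lambda\neq0$ is arbitrary.

\subsection{Reduction to diagonalizable groups}
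We have $M(B\Gm)=M(\PP^\infty)=\bigoplus_{i\ge0}\Lambda(i)[2i]$. The stack $B\mu_e$ is the complement of the zero section in the $e$-th power of the universal line bundle. So Corollary \ref{formulas} gives
\begin{equation}\label{bmu}
M(B\mu_e)\cong\Lambda\oplus\bigoplus_{i\ge1}\cone\bigl(\Lambda\xrightarrow{e}\Lambda\bigr)(i)[2i-1].
\end{equation}

Let $F$ be a smooth stack. By \cite[Proposition 2.6]{HR1}, which refines a result of Kresch, and by generic smoothness, there are open substacks
\begin{equation}\label{filtration}
\emptyset=F_0\subset F_1\subset\dots\subset F_r=F
\end{equation}
such that each reduced stratum $Z_j=F_j\setminus F_{j-1}$ is connected and of the form $[Y/\GL_n]$, with $Y$ smooth and quasi-affine. Let $\TT\subset\GL_n$ be the diagonal torus. The morphism $[Y/\TT]\to Z_j$ is a composite of projective bundles and torsors under vector bundles. Hence
\begin{equation}\label{flag}
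M([Y/\TT])\cong M(Z_j)\oplus\bigoplus_a M(Z_j)(i_a)[2i_a]
\end{equation}
for finitely many integers $i_a>0$.

\begin{lemma}\label{devissage}
The motive $M(F)$ is obtained by finitely many extensions and passages to direct summands from motives $M(W\times BD)(c)[2c]$. Here $W$ is a smooth variety, $c\ge0$, and $D$ is a diagonalizable group which embeds in a geometric stabilizer of $F$. In particular $H^{2n+1,n}(F)=0$ for all $n$.
\end{lemma}

\begin{proof}
By Thomason's generic slice theorem \cite[Proposition 4.10]{Th}, every nonempty $\TT$-variety has a nonempty invariant open subset $W\times\TT/D$ with $W$ smooth. Thus $[Y/\TT]$ has a filtration by open substacks with strata $W\times BD$. Now apply Corollary \ref{formulas} and \eqref{flag}.

By \eqref{bmu} and the formula for $M(B\Gm)$, the motive $M(W\times BD)$ is a direct sum of iterated extensions of motives $M(W)(i)[2i-q]$ with $q\ge0$. These have no nonzero morphism to $\Lambda(n)[2n+1]$. This gives the last assertion.
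\end{proof}

\subsection{The criterion}

\begin{theorem}\label{criterion}
For a smooth stack $F$ the following are equivalent.
\begin{enumerate}
\item There is a morphism $X\to F$ from a smooth affine variety such that $M(X)\to M(F)$ has a section in $\DM(k,\Lambda)$.
\item $M(F)$ is a direct summand of the motive of a smooth variety.
\item $M(F)$ is geometric.
\item $H^{2n,n}(F)=0$ for $n\gg0$.
\item No geometric stabilizer of $F$ contains $\Gm$, or $\mu_\ell$ for a prime $\ell\notin\Lambda^\times$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(5)\Rightarrow(3)$. The groups $D$ of Lemma \ref{devissage} are finite of order invertible in $\Lambda$. So $M(BD)=\Lambda$ by \eqref{bmu}.

$(3)\Rightarrow(1)$. We have $M(F)=\varinjlim M(X_n)$ by Proposition \ref{model}. By compactness the identity factors through some $M(X_n)$.

$(1)\Rightarrow(2)\Rightarrow(4)$ is clear.

$(4)\Rightarrow(5)$. Suppose that (5) fails, and let $Z_j=[Y/\GL_n]$ be the first stratum of \eqref{filtration} on which it fails. A diagonalizable subgroup of $\GL_n$ is conjugate into $\TT$, and subgroups of $\TT$ are defined over $k$. So there is a subgroup $H\subset\TT$, isomorphic to $\Gm$ or to $\mu_\ell$ with $\ell\notin\Lambda^\times$, such that $Y^H\neq\emptyset$. A closed point of $Y^H$ gives a morphism $BH_{k'}\to[Y/\TT]$ with $k'/k$ finite.

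Extend the standard character of $H$ to a character $\chi$ of $\TT$. For every $q\ge1$, the pullback of $c_1(\chi)^q$ generates a copy of $\Lambda$ or of $\Lambda/\ell$ in $H^{2q,q}(BH_{k'})$, by \eqref{bmu}. By \eqref{flag}, $H^{2q,q}(Z_j)\neq0$ for infinitely many $q$.

If $c$ is the codimension of $Z_i$, we have an exact sequence
$$H^{2q-1,q}(F_{i-1})\to H^{2q-2c,q-c}(Z_i)\to H^{2q,q}(F_i)\to H^{2q,q}(F_{i-1})\to0,$$
where the surjectivity comes from Lemma \ref{devissage} for $Z_i$. The stack $F_{j-1}$ satisfies (5), hence (2). So for $i=j$ the first term vanishes when $q\gg0$. Thus $H^{2q,q}(F_j)\neq0$ for infinitely many $q$. These groups are quotients of $H^{2q,q}(F)$, so (4) fails.
\end{proof}

\begin{remark}
The stabilizers have to be assumed affine. For an elliptic curve $A$ and $\Lambda=\Q$, the stack $BA$ satisfies (5), but its $\ell$-adic cohomology has infinite dimension.
\end{remark}

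\subsection{Proper stacks}

\begin{theorem}\label{proper}
Let $F$ be a smooth proper stack satisfying the conditions of Theorem \ref{criterion}. Assume that the exponential characteristic $p$ of $k$ is invertible in $\Lambda$. Then $M(F)$ is a direct summand of the motive of a smooth projective variety.
\end{theorem}

\begin{proof}
Take $X\to F$ as in Theorem \ref{criterion}(1), and let $X_0$ be a component of $X$. We consider connected smooth projective varieties $P$ with a morphism to $F$, together with an open subset $P^\circ$ and a surjective, projective, generically finite $F$-morphism $P^\circ\to X_0$. It suffices to show that the degrees of these morphisms generate the unit ideal of $\Lambda$. Indeed, by \eqref{gysin} a finite sum of motives $M(P^\circ)$ then maps to $M(X)$ by a split epimorphism, and so the sum of the $M(P)$ maps to $M(F)$ by a split epimorphism.

The diagonal of $F$ is finite, so there is a finite surjection $F'\to F$ from a proper scheme \cite[Theorem 2.7]{EHKV}. Choose a finite normal extension $L/k(X_0)$ over which the generic point of $X_0$ lifts to $F'$, and let $\Gamma$ be its automorphism group. Choose a normal projective $\Gamma$-equivariant model $Q$ of $L$ which maps to $F'$ and to a projective compactification of $X_0$. Since the diagonal is finite, a generic isomorphism between two morphisms from a normal variety to $F$ extends uniquely. A smooth projective alteration of $Q$ therefore gives one $P$, with $P^\circ$ the preimage of $X_0$.

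Let $\ell\notin\Lambda^\times$ be a prime, so $\ell\neq p$, and let $\Gamma_\ell\subset\Gamma$ be a Sylow $\ell$-subgroup. By the same extension property, $Q\to F$ descends to the tame stack $[Q/\Gamma_\ell]$. The stabilizers of $F$ have no element of order $\ell$, so this morphism is trivial on stabilizers. Its relative coarse moduli space \cite[\S3]{AOV} is thus $Q/\Gamma_\ell$, and we obtain $Q/\Gamma_\ell\to F$. By Gabber's theorem \cite[Expos\'e X, Theorem 2.1]{ILO}, $Q/\Gamma_\ell$ has a smooth projective alteration $P$ of degree prime to $\ell$. The degree of $P^\circ\to X_0$ is then prime to $\ell$. So the greatest common divisor of all the degrees is invertible in $\Lambda$.
\end{proof}

\section{Summands of motives of smooth varieties, I}\label{tools}

From now on $k$ has characteristic $0$ and $\Lambda=\Q$. Let $\cG$ be the class of direct summands of motives of smooth varieties. This section prepares the proof that $\cG$ is closed under extensions.

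Singular varieties have motives, which satisfy homotopy invariance, the K\"unneth formula and cdh descent \cite[\S4.1]{Vo2}. A \emph{quotient variety} is the quotient of a smooth quasi-projective variety by a finite group. Its motive is the motive of coinvariants \cite[Lemma 3.1]{Ch}, so it lies in $\cG$. For a function $t$ on $Y$, we write $Y_t$ for the locus $t\neq0$.

\subsection{Attaching a divisor}
An object $E\in\DM(k,\Q)$ defines a motivic spectrum, hence a cohomology theory on all affine $k$-schemes which commutes with filtered colimits of rings. On a variety $X$ it is the mapping spectrum from $M(X)$ to $E$, by cancellation and cdh descent. It satisfies Milnor excision \cite{EHIK}: it sends a cartesian square of rings as in (B) to a cartesian square of spectra.

\begin{lemma}\label{pinch}
Let $S$ be an affine quotient variety, $Y$ a smooth affine variety, $t\in\cO(Y)$ a non-zero-divisor, and $g:Y_t\to S$ a closed immersion. Let
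$$\xi:M(S)\sqcup_{M(Y_t)}M(Y)\to E$$
be a morphism. Then $S$ is a dense open subset of an affine variety $X$ such that $g$ extends to $Y\to X$ and $\xi$ factors through the natural morphism to $M(X)$. Moreover, there is a proper morphism $X'\to X$ from a quotient variety which is an isomorphism over $S$.
\end{lemma}

\begin{proof}
Put $R=\cO(S)\times_{\cO(Y_t)}\cO(Y)\subset\cO(S)$. By Milnor excision, $\xi$ comes from a class on $\Spec R$. Hence it comes from a class on $X=\Spec R_0$ for every sufficiently large finitely generated subalgebra $R_0\subset R$.

Let $x,y\in\cO(S)$ lift $t,t^{-1}$, and put $h=1-xy$. Then $x,h\in R$, and $R_x=\cO(S)_x$, $R_h=\cO(S)_h$. The same holds for $R_0$ if it is large enough. So $S=S_x\cup S_h$ is open in $X$, and it is dense because $R_0\subset\cO(S)$.

Write $S=\widetilde S/\Gamma$ with $\widetilde S$ smooth. To obtain $X'$, normalize $X$ in $\widetilde S$, resolve singularities equivariantly without changing $\widetilde S$, and divide by $\Gamma$.
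\end{proof}

\begin{proposition}\label{handle}
Let $S$ be a quotient variety, $Y$ a smooth quasi-projective variety, $t\in\cO(Y)$ a non-zero-divisor, and $g:Y_t\to S$ any morphism. Then the cone of
$$M(Y,Y_t)[-1]\to M(Y_t)\xrightarrow{g}M(S)$$
lies in $\cG$.
\end{proposition}

\begin{proof}
The cone is $E=M(S)\sqcup_{M(Y_t)}M(Y)$. Replace $Y$ and $S$ by affine torsors under vector bundles; $g$ lifts because $Y_t$ is now affine. Multiplying $S$ by an affine space, we may assume that $g$ is a closed immersion. None of this changes $E$.

Apply Lemma \ref{pinch} with $\xi=\mathrm{id}_E$. Resolve the rational map from $Y$ to $X'$ by a projective birational morphism $\pi:Y'\to Y$, with $Y'$ smooth and $\pi$ an isomorphism over $Y_t$. Put $E'=M(S)\sqcup_{M(Y_t)}M(Y')$. The natural morphism $E'\to E$ factors as
$$E'\to M(X')\to M(X)\to E.$$
The Gysin morphism $\pi^*$ induces $E\to E'$, and the composite $E\to E'\to E$ is an isomorphism by \eqref{gysin}. So $E$ is a summand of $M(X')$.
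\end{proof}

\subsection{Symmetric powers}
Let $U$ be a connected smooth affine variety with a rational point $u$, so that $M(U)=\Q\oplus\widetilde M(U)$. Put $S_n=\Sym^nU$, and map $S_n$ to $S_{n+1}$ by adding $u$. The symmetric correspondences $\sum_i(\mathrm{pr}_i-u)$ from $U^n$ to $U$ induce compatible morphisms
$$\gamma:M(S_n)\to\widetilde M(U).$$
They are split epimorphisms for $n\ge1$. Let $\psi_j:S_n\to S_{jn}$ be multiplication by $j$. Then $\gamma\psi_j=j\gamma$.

\begin{lemma}\label{nilpotent}
For $r\gg0$ the reduced diagonal $\Delta_r:M(U)\to\widetilde M(U)^{\otimes r}$ is zero.
\end{lemma}

\begin{proof}
Over an algebraic closure of $k(U)$, the generic point of $U$ and the point $u$ are the images of two points $x,x_0$ of a connected smooth affine curve $C$. At the generic point, $\Delta_r$ is the image of $(x-x_0)^{\otimes r}$, which factors through $\Sym^r\widetilde M(C)$. The motive $\widetilde M(C)$ is the sheaf defined by the generalized Jacobian \cite[\S3.4]{Vo2}, and its high symmetric powers vanish \cite{AEH}. Since the coefficients are rational, some $\Delta_r$ vanishes at $\Spec k(U)$.

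For a homotopy invariant presheaf with transfers, a section which vanishes generically vanishes Zariski locally \cite[Lecture 11]{MVW}. So there is an open cover $U_1,\dots,U_q$ such that $\Delta_r$ factors through each $M(U,U_i)$. Then $\Delta_{rq}$ factors through the diagonal
$$M(U)\to\bigotimes_iM(U,U_i)=M\Bigl(U^q,\ U^q\setminus\prod_i(U\setminus U_i)\Bigr).$$
This is zero, because the diagonal misses $\prod_i(U\setminus U_i)$.
\end{proof}

\begin{lemma}\label{log}
Let $n\ge1$. There are rational numbers $c_0,\dots,c_r$, an integer $n'\ge rn$, and a morphism $\sigma:\widetilde M(U)\to M(S_{n'})$ such that
$$\sum_jjc_j=1,\qquad\gamma\sigma=\mathrm{id},\qquad\sum_jc_j\psi_j=\sigma\gamma:M(S_n)\to M(S_{n'}).$$
\end{lemma}

\begin{proof}
For smooth $T$, addition of cycles makes $R(T)=\varinjlim_q\Hom(M(T),M(S_q))$ a commutative $\Q$-algebra, whose unit is the constant map $u$. Let $x\in R(U)$ be the class of the identity $U\to S_1$. By Lemma \ref{nilpotent}, $x-1$ is nilpotent. The element $\sigma=\log x$ vanishes at $u$, so it is a morphism from $\widetilde M(U)$.

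Let $x_i\in R(U^n)$ be the pullback of $x$ by $\mathrm{pr}_i$. The product $y=x_1\cdots x_n$ is the class of the quotient map $\varpi:U^n\to S_n$, and $y^j=\psi_j\varpi$. Let $\sum c_jY^j$ be a sufficiently long truncation of the Taylor series of $\log Y$ at $1$. Its derivative at $1$ is $\sum jc_j=1$, and
$$\sum_jc_j\psi_j\varpi=\log y=\sum_i\log x_i=\sigma\gamma\varpi.$$
This holds at some finite stage $n'$. We can cancel $\varpi$, which is a split epimorphism on motives. Composing with $\gamma$ gives $\gamma=\gamma\sigma\gamma$, hence $\gamma\sigma=\mathrm{id}$.
\end{proof}

\subsection{From simplices to morphisms}\label{simplices}
Fix a connected smooth affine variety $Z$, an integer $c\ge1$, and an affine open neighbourhood $V$ of $Z\times0$ in $Z\times\A^c$.Let $t_1,\dots,t_c$ be the coordinates, and put
$$t=t_1\cdots t_c,\qquad V^\circ=V\setminus(Z\times0),\qquad K=M(V,V^\circ)[-1].$$
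Let $\Delta=\{s_1+\dots+s_c=1\}$ be the algebraic $(c-1)$-simplex, with boundary $\partial\Delta=\{s_1\cdots s_c=0\}$. We identify $M(V_t\times\Delta,V_t\times\partial\Delta)$ with $M(V_t)[c-1]$.

For $\nu\ge1$ put
$$J=\Bigl\{\sum_it_i^\nu y_i=1\Bigr\}\subset V\times\A^c,\qquad\partial J=\{y_1\cdots y_c=0\}\subset J.$$
The projection $J\to V^\circ$ is a torsor under a vector bundle. The formulas $s_i=t_i^\nu y_i$ define a morphism $J\to V\times\Delta$ which identifies $J_t$ with $V_t\times\Delta$.

\begin{lemma}\label{cube}
The morphism $M(J_t,\partial J_t)\to M(J,\partial J)$ is an isomorphism. The composite
$$\varepsilon:K\to M(V^\circ)\cong M(J)\to M(J,\partial J)\cong M(V_t)[c-1]$$
does not depend on $\nu$. Its composite with
$$M(V_t)[c-1]\to M(Z\times\Gm^c)[c-1]\xrightarrow{\{t_1,\dots,t_c\}}M(Z)(c)[2c-1]$$
is an isomorphism.
\end{lemma}

\begin{proof}
For $I\subset\{1,\dots,c\}$ put $V^I=\bigcup_{i\in I}V_{t_i}$. The face $\{y_i=0\text{ for }i\notin I\}$ of $J$ is a torsor under a vector bundle over $V^I$. By descent for closed covers, $M(J,\partial J)$ is the total cofibre of the cube $I\mapsto M(V^I)$. Likewise $M(J_t,\partial J_t)$ is the total cofibre of $I\mapsto M(V^I\cap V_t)$. Neither description involves $\nu$.

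We compare the two cubes on the stalks of the free sheaves generated by these schemes. The stalks split according to the points $v$ of $V$ with values in a local ring. If all $t_i(v)$ are units, the two cubes agree at $v$. If some $t_i(v)$ is not a unit, both are constant in direction $i$, so both total cofibres vanish. This proves the first two assertions.

For the last one, excision allows us to take $V=Z\times\A^c$. The cube $I\mapsto M(V,V^I)$ is then the tensor product of $M(Z)$ with $c$ copies of the arrow $M(\A^1)\to M(\A^1,\Gm)$. Hence, up to sign, the composite shifted by $[1]$ is the tensor product of $M(Z)$ with $c$ copies of the isomorphism $M(\A^1,\Gm)\to M(\Gm)[1]\to\Q(1)[2]$.
\end{proof}

Suppose that two morphisms $f,b:Y\to S$ agree on a closed subvariety $\Sigma$. Then $f-b$ is a morphism of presheaves $\Q_{tr}(Y)/\Q_{tr}(\Sigma)\to\Q_{tr}(S)$. We call the resulting morphism $M(Y,\Sigma)\to M(S)$ their \emph{difference class}. It is natural in $(Y,\Sigma)$ and in $S$.

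\begin{proposition}\label{key}
Let $S$ be an affine quotient variety and $\gamma:M(S)\to N$ a morphism. Let $f_j,b_j:V_t\times\Delta\to S$ be finitely many pairs of morphisms which agree on $V_t\times\partial\Delta$, with difference classes $w_j:M(V_t)[c-1]\to M(S)$. Assume that each $\gamma b_j$ extends to $M(V\times\Delta)$.

Then there are a factorization $M(S)\xrightarrow{\iota}G\xrightarrow{\gamma'}N$ of $\gamma$, a split epimorphism $\rho:K'\to K$, and morphisms $\varphi_j,\beta_j:K'\to G$ such that:
\begin{enumerate}
\item $\varphi_j-\beta_j=\iota w_j\varepsilon\rho$;
\item $\gamma'\beta_j=0$;
\item the cone of $\Phi=(\varphi_j,\beta_j)_j:\bigoplus_j(K'\oplus K')\to G$ lies in $\cG$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: extending $b_j$.} Choose a closed immersion $(e_j)$ of $\coprod_jV_t\times\Delta$ into an affine space $\A^n$. Replace $S,f_j,b_j$ by $S\times\A^n,(f_j,e_j),(b_j,e_j)$. Apply Lemma \ref{pinch} to $Y=\coprod_jV\times\Delta$ and $g=(b_j)$, with $\xi$ given by $\gamma$ and the extensions of the $\gamma b_j$. We obtain $S\subset X$, extensions $b_j:V\times\Delta\to X$, an extension $M(X)\to N$ of $\gamma$, and $X'\to X$.

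Put $G=M(X')$. Let $\iota$ be induced by $S\subset X'$, and let $\gamma'$ be the composite $M(X')\to M(X)\to N$.

\emph{Step 2: extending $f_j$.} By \cite[Corollaire 5.7.12]{RG}, $X'$ is dominated by the blow-up $X''$ of an ideal $\mathfrak a=(x_0,\dots,x_l)\subset\cO(X)$ whose zero set misses $S$. Choose $e$ such that $t^e\in b_j^*\mathfrak a$ for all $j$.

For $x\in\cO(X)$, the function $f_j^*x-b_j^*x$ on $V_t\times\Delta$ is divisible by $s_1\cdots s_c$. So there is a $q\ge0$ such that
$$f_j^*x-b_j^*x\in t^{-q}s_1\cdots s_c\,\cO(V\times\Delta)$$
for all $j$ and all $x$ in a finite set of algebra generators. Take $\nu=q+e+1$. On $J$ we have $s_1\cdots s_c=t^\nu y_1\cdots y_c$. Hence $f_j$ extends to a morphism $J\to X$, and
\begin{equation}\label{close}
f_j\equiv b_j\pmod{t^{e+1}}\quad\text{on }J.
\end{equation}

\emph{Step 3: computing the difference.} Choose a projective birational morphism $J'\to J$, with $J'$ smooth, which is an isomorphism over $J_t$ and such that all $f_j,b_j$ lift to $J'\to X''$. Let $f'_j,b'_j:J'\to X'$ be the resulting morphisms.

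We claim that $f'_j$ and $b'_j$ agree on the reduced divisor $t=0$. Let $v$ be the valuation of one of its components. We have $\min_iv(b_j^*x_i)\le e\,v(t)$, whereas $v(f_j^*x_i-b_j^*x_i)>e\,v(t)$ by \eqref{close}. So the points $(f_j^*x_i)_i$ and $(b_j^*x_i)_i$ of $\PP^l$ have the same reduction. The reductions in $X$ also agree by \eqref{close}. As $X''\subset X\times\PP^l$, the claim follows.

Let $\Sigma=\partial J\cup\{t=0\}\subset J$, and let $\Sigma'\subset J'$ be its reduced preimage. By the claim and the hypothesis on $\partial\Delta$, the morphisms $f'_j$ and $b'_j$ agree on $\Sigma'$. By cdh descent their difference class is a morphism
$$M(J,\Sigma)\cong M(J',\Sigma')\to G.$$
Its restriction to $M(J_t,\partial J_t)$ is $\iota w_j$. By Lemma \ref{cube} this determines its restriction to $M(J,\partial J)$. Therefore $f'_j-b'_j$ is the composite
\begin{equation}\label{difference}
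M(J')\to M(J)\to M(J,\partial J)\cong M(V_t)[c-1]\xrightarrow{\iota w_j}G.
\end{equation}

\emph{Step 4: attaching.} Put $W=V\times\A^c$ and $s=\sum t_i^\nu y_i\in\cO(W)$. Rescaling the $y_i$ identifies $W_s$ with $J\times\Gm$ over $V$. Choose a projective birational morphism $W'\to W$ with $W'$ smooth and $W'_s=J'\times\Gm$. Put $K'=M(W',W'_s)[-1]$, and let $\rho[1]$ be the composite
$$M(W',W'_s)\to M(W,W_s)\to M(V,V^\circ).$$
The first arrow has a section by \eqref{gysin}. The second has one because $M(W,J)\to M(V,V^\circ)$ is an isomorphism.

Define $\varphi_j$ and $\beta_j$ by composing $K'\to M(W'_s)\to M(J')$ with $f'_j$ and $b'_j$. Then (1) follows from \eqref{difference}. The morphism $\gamma'b'_j$ factors through $M(V\times\Delta)\cong M(V)$, and $K\to M(V^\circ)\to M(V)$ is zero; this gives (2). Finally (3) is Proposition \ref{handle} for the quotient variety $X'$ and a disjoint union of copies of $W'$.
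\end{proof}

\section{Summands of motives of smooth varieties, II}\label{summands}

We now identify $\cG$. The characteristic is still $0$ and the coefficients are rational.

\subsection{Extensions}
A motive is \emph{connective} if its homology sheaves, for the homotopy $t$-structure, vanish in negative degrees. Objects of $\cG$ are connective, since $M(X)$ is the Suslin complex $C_*\Q_{tr}(X)$.

\begin{proposition}\label{generic}
Assume that $k$ is algebraically closed. Let $N\in\cG$, let $Z$ be a connected smooth variety, and let $\alpha:M(Z)(c)[2c-1]\to N$ with $c\ge0$. After replacing $Z$ by a dense open subset, $\cone(\alpha)\in\cG$.
\end{proposition}

\begin{proof}
If $c=0$, then $\alpha$ vanishes generically because $N$ is connective. The cone becomes $N\oplus M(Z)$. So let $c\ge1$.

We may replace $N$ by any object of $\cG$ which contains it as a summand. The motive of a disjoint union of connected smooth affine varieties $U_1,\dots,U_l$ is a summand of $\Q^l\oplus\widetilde M(U)$, where $U=\prod U_i$. There is no nonzero morphism from $M(Z)(c)[2c-1]$ to $\Q$. So we may assume that $N=\widetilde M(U)$.

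\emph{Step 1: a cycle representing $\alpha$.} Let $a:M(Z\times\Gm^c)[c-1]\to N$ be the composite of $\alpha$ with the symbol $\{t_1,\dots,t_c\}$. At the generic point, $a$ is a homology class of degree $c-1$ of the Suslin complex of $U$. Multiply $\alpha$ by a nonzero integer and take $Z$ affine. Then on some dense open set $\{h\neq0\}$, the class $a$ is represented by an integral finite correspondence $z$ from $\{h\neq0\}\times\Delta$ to $U$ which vanishes on all faces. It has degree $0$.

Here $h$ is a Laurent polynomial in the $t_i$. Shrink $Z$ so that its nonzero coefficients are units, and divide by its lexicographically smallest term. Apply the automorphism of $\Gm^c$ which acts on exponent vectors by $v_i\mapsto\sum_{j\le i}q^{i-j}v_j$, with $q\gg0$. Now $h$ is a polynomial with constant term $1$. This automorphism has determinant $1$, and $\{t_i,t_i\}$ is torsion, so it preserves the symbol and the class $a$.

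Put $V=\{h\neq0\}\subset Z\times\A^c$, and use the notation of \S\ref{simplices}. The correspondence $z$ is defined on $V_t\times\Delta$. We restrict $a$ to $V_t$. By Lemma \ref{cube}, $\cone(\alpha)$ is isomorphic to the cone of $a\varepsilon:K\to N$.

\emph{Step 2: passing to morphisms.} Write $z=z_+-z_-$ with $z_\pm$ effective and nonzero. Choose a finite surjection $\pi:U\to\A^d$, and put
$$b={}^t\pi\circ\pi\circ z_-,\qquad f=b+z.$$
The correspondence ${}^t\pi\circ\pi$ is effective and contains the diagonal. Hence $b$ and $f$ are effective, of the same degree $n\ge1$, and they agree on the faces. By \cite[Theorem 6.8]{SV} they correspond to morphisms $f,b:V_t\times\Delta\to S_n$ which agree on $V_t\times\partial\Delta$. Their difference class $w$ satisfies $\gamma w=a$.

As $M(\A^d)=\Q$, the morphism $\pi\circ z_-$ is a multiple of the structure morphism. So $\gamma b$ factors through $M(\Spec k)$, and in particular it extends to $M(V\times\Delta)$.

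Take $c_j,n',\sigma$ from Lemma \ref{log}. Put $S=S_{n'}$, $f_j=\psi_jf$ and $b_j=\psi_jb$. The difference classes $w_j=\psi_jw$ satisfy
\begin{equation}\label{wj}
\gamma w_j=ja,\qquad\sum_jc_jw_j=\sigma a.
\end{equation}
Since $\gamma b_j=j\gamma b$, Proposition \ref{key} applies.

\emph{Step 3: the retraction.} Let $\tau$ be a section of $\rho$, and consider
$$K\xrightarrow{\ \lambda=(c_j\tau,\,-c_j\tau)_j\ }\bigoplus_j(K'\oplus K')\xrightarrow{\ \mu=(j\rho,\,0)_j\ }K.$$
By \eqref{wj} and parts (1) and (2) of Proposition \ref{key},
$$\Phi\lambda=(\iota\sigma)(a\varepsilon),\qquad\gamma'\Phi=(a\varepsilon)\mu.$$
These two commutative squares induce morphisms
$$\cone(a\varepsilon)\to\cone(\Phi)\to\cone(a\varepsilon).$$
We have $\mu\lambda=\sum jc_j\rho\tau=\mathrm{id}_K$ and $\gamma'\iota\sigma=\mathrm{id}_N$. So the composite is an isomorphism by the five lemma. By part (3) of Proposition \ref{key}, $\cone(a\varepsilon)\in\cG$.
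\end{proof}

\begin{theorem}\label{extensions}
Let $N\to E\to N'\to N[1]$ be a distinguished triangle in $\DM(k,\Q)$. If $N$ and $N'$ lie in $\cG$, so does $E$.
\end{theorem}

\begin{proof}
The motive $E$ is geometric. If it is a summand of the motive of a smooth variety over $\bar k$, the same holds over a finite extension $k'$. Viewing that variety over $k$ gives $E\otimes M(\Spec k')\in\cG$, and $E$ is a summand of this motive. So we may assume that $k=\bar k$.

Adding a summand to $E$ and $N'$, we may assume that $N'=M(Z)$ with $Z$ smooth. We prove by induction on $\dim Z$ that $\cone(\alpha)\in\cG$ for all $N\in\cG$, all $c\ge0$ and all $\alpha:M(Z)(c)[2c-1]\to N$.

Attaching one component at a time, we may assume that $Z$ is connected. By Proposition \ref{generic} there is a dense open $Z^\circ$ with $\cone(\alpha|_{Z^\circ})\in\cG$. Stratify $Z\setminus Z^\circ$ by smooth varieties $Z_i$ of codimensions $d_i>0$. By the Gysin triangles, $\cone(\alpha)$ is obtained from $\cone(\alpha|_{Z^\circ})$ by taking successive cones of morphisms from the motives $M(Z_i)(c+d_i)[2c+2d_i-1]$. By induction, each step stays in $\cG$.
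\end{proof}

\subsection{The characterization}
A geometric motive has \emph{weights $\le0$} if it is obtained by finitely many extensions and passages to summands from motives $M(P)[-i]$, with $P$ smooth and projective and $i\ge0$. This is one half of Bondarko's Chow weight structure \cite{Bo}.

\begin{theorem}\label{main}
Let $k$ be a field of characteristic $0$. An object $E\in\DM(k,\Q)$ is a direct summand of the motive of a smooth affine variety if and only if it is geometric, connective, and has weights $\le0$.
\end{theorem}

\begin{proof}
The motive of a smooth variety is geometric and connective. It has weights $\le0$ by the Gysin triangles of a normal crossings compactification. So the conditions are necessary.

Conversely, put $C_0=E$, and let $C_{q+1}$ be the cone of the sum of all morphisms $M(X)\to C_q$ with $X$ smooth. Then $C=\varinjlim C_q$ receives no nonzero morphism from an object of $\cG$. We claim that $\Hom(E,C)=0$.

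Let $\cF_n$ be the $n$-th homology sheaf of $C$, with $n\ge0$. Its $n$-fold contraction is the sheaf associated with $X\mapsto\Hom(M(X)(n)[2n],C)$. This is zero, because $M(X)(n)[2n]$ is a summand of $M(X\times\PP^n)$. The Gersten resolution \cite[Lecture 24]{MVW} then gives $H^{n+i}(P,\cF_n)=0$ for all smooth $P$ and $i\ge0$. As $E$ has weights $\le0$, we get $\Hom(E,\cF_n[n])=0$. Moreover $\Hom(E,\tau_{<0}C)=0$ because $E$ is connective. Finally $\Hom(E,\tau_{\ge n}C)=0$ for $n\gg0$, because $E$ is geometric and smooth varieties have finite Nisnevich cohomological dimension. This proves the claim.

By compactness, $E\to C_q$ is zero for some $q$. So the identity of $E$ factors through the fibre $G_q$ of this morphism. It remains to show that every morphism from a geometric motive $B$ to $G_q$ factors through an object of $\cG$. We use induction on $q$, starting from $G_0=0$.

The cone of $G_{q-1}\to G_q$ is a direct sum of motives of smooth varieties. The morphism from $B$ to it factors through a finite subsum $M(X)$. The fibre $B'$ of $B\to M(X)$ is geometric, so the induced morphism $B'\to G_{q-1}$ factors through some $N\in\cG$. Then $B\to G_q$ factors through $N\sqcup_{B'}B$. This is an extension of $M(X)$ by $N$, so it lies in $\cG$ by Theorem \ref{extensions}.
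\end{proof}

\begin{remark}
The motive of any simplicial presheaf is connective. So Theorem \ref{main} applies to all algebraic stacks, with no condition on the stabilizers: the rational motive lies in $\cG$ exactly when it is geometric and has weights $\le0$. For smooth Deligne-Mumford stacks both conditions are immediate from Lemma \ref{devissage}.
\end{remark}

\section{A stack whose motive is not that of a smooth variety}\label{counter}

We show that the passage to a direct summand cannot be avoided.

Let $q$ and $f$ be the generic ternary forms of degrees $2$ and $4$. Let $k_0$ be the field generated over $\Q$ by their coefficients, and put $k=k_0(t)$. Fix an embedding $k\subset\mathbb C$. The equations
$$q(x,y,z)=0,\qquad w^2=t\,f(x,y,z)$$
define a smooth projective curve $C$ of genus $3$, a double cover of a conic. Let $A$ be its Jacobian.

\begin{lemma}\label{curve}
\begin{enumerate}
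\item The degree of every closed point of $C$ is divisible by $4$.
\item Every abelian variety isogenous to $A$ over $k$ is isomorphic to $A$, and $A_{\bar k}$ has a unique principal polarization.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to treat a point over a finite extension of $k_0((t))$, with ramification index $e$ and residue degree $r$. Scale $(x,y,z)$ to be primitive. Its reduction lies on the generic conic, which has no point of odd degree, so $r$ is even. If $f(x,y,z)$ is a unit, the second equation shows that $e$ is even. Otherwise the reduction lies on $\{q=f=0\}$. This is a single point of degree $8$ over $k_0$, since the incidence variety is irreducible. In both cases $4$ divides $er$.

(2) The family with generic member $C$ contains all the smooth curves $w^2=g$ with $g$ a binary octic. By A'Campo \cite{AC}, the monodromy group of the latter family contains the level $2$ subgroup of $\mathrm{Sp}_6(\Z)$, and it acts on the $2$-torsion through the full symmetric group on the eight branch points. So $A[\ell]$ is an irreducible Galois module for every prime $\ell$, and $\mathrm{End}(A_{\bar k})=\Z$. The first fact shows that every finite $k$-subgroup of $A$ is some $A[n]$. The second gives the uniqueness of the polarization.
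\end{proof}

Let $\Theta\subset\mathrm{Pic}^2_C$ be the theta divisor. The birational morphism $\Sym^2C\to\Theta$ contracts the conic, a $(-2)$-curve, to the unique singular point of $\Theta$, an ordinary double point. Since $\Theta$ has quotient singularities, it is the coarse moduli space of a canonical smooth proper Deligne-Mumford stack $F$ \cite[Proposition 2.8]{Vi}.

\begin{theorem}\label{example}
The motive $M(F)\in\DM(k,\Q)$ is not isomorphic to the motive of any smooth $k$-variety, of any dimension, proper or not.
\end{theorem}

\begin{proof}
By \cite[Theorem 3.3]{Ch}, $M(F)\cong M(\Theta)$. The cohomology of $\Theta$ is that of $\Sym^2C$ with the class of the conic removed. So its Betti numbers are $1,6,15,6,1$, its Euler characteristic is $5$, and $h^{1,0}=h^{2,0}=3$.

Suppose that $M(X)\cong M(F)$ with $X$ smooth. By \cite{Hu}, the cohomology groups of $X$ and $\Theta$ are isomorphic as mixed Hodge structures and as Galois modules. In particular $X$ is geometrically connected. Let $\bar X$ be a smooth compactification with normal crossings boundary $D$. The top Chern class of $\Omega^1_{\bar X}(\log D)$ has degree $\pm5$. Hence $\bar X$ has a point over an extension $k'/k$ of odd degree.

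Restriction identifies $H^{i,0}(\bar X)$ with the $(i,0)$-part of $W_iH^i(X)$, and it is injective on $H^1$. So $\bar X$ has $h^{1,0}=h^{2,0}=3$ and $h^{3,0}=0$, and $H^1(\bar X)\cong H^1(C)$ as Galois modules. By Faltings' isogeny theorem for finitely generated fields \cite{FW} and Lemma \ref{curve}(2), the Albanese variety of $\bar X$ is isomorphic to $A$.

Let $Y$ be the image of $\bar X$ in its Albanese torsor. It has dimension $1$ or $2$, since $h^{3,0}=0$. By the universal property, a resolution $\widetilde Y$ of $Y_{\bar k}$ has Albanese variety $A_{\bar k}$.

If $Y$ is a curve, then $A_{\bar k}$ is the Jacobian of $\widetilde Y$. So $Y+Y$, in the double of the torsor, is geometrically a theta divisor.

If $Y$ is a surface, then $\widetilde Y$ is of general type, because $A_{\bar k}$ is simple. Its irregularity is $3$, so $\chi(\cO_{\widetilde Y})\ge1$ gives $p_g\ge3$. Also $p_g\le h^{2,0}(\bar X)=3$. By Hacon--Pardini \cite{HP} and Pirola \cite{Pi}, such a surface is birational either to the symmetric square of a curve of genus $3$, or to a quotient of a product of curves which maps onto a curve of genus $2$. The second case is excluded because $A_{\bar k}$ is simple. So $Y$ is geometrically a theta divisor.

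In both cases $\bar X\times\bar X$ dominates a divisor $\Theta'$ in an $A$-torsor which defines a principal polarization. By Lemma \ref{curve}(2), $\Theta'$ is geometrically a translate of $\Theta$. The unique singular points of $\Theta$ and $\Theta'$ are $k$-rational. Using them as origins identifies both torsors with $A$, and $\Theta'$ with $\Theta$.

We thus have a rational map from $\bar X\times\bar X$ to $\Sym^2C$ over $k$. By the Lang--Nishimura lemma, $\Sym^2C$ has a $k'$-point. So $C$ has a zero-cycle of degree $2[k':k]$, which contradicts Lemma \ref{curve}(1).
\end{proof}

\end{document}
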